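\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\ocF}{\overline{\mathcal F}}
\newcommand{\mo}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tot}{Tot}

\title{Polygons and the invariance of Khovanov's tangle complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that Khovanov's complex of bimodules, taken up to
chain homotopy equivalence, is an invariant of tangles. A polygon in a
plane diagram determines a subquotient of the complex which has the same
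homotopy type. The Reidemeister moves are the cases of one, two and three
corners.
\end{abstract}

\section{Introduction}

This note concerns the paper \cite{Kh02}, in which Khovanov extended his
link cohomology \cite{Kh00} to tangles. He attached a graded ring $H^n$ to
$2n$ points on a line, and a complex $\cF(D)$ of graded
$(H^m,H^n)$-bimodules to a diagram $D$ of an oriented tangle with $2m$ top
and $2n$ bottom endpoints. The definitions are recalled in
Sections~\ref{sec:flat} and~\ref{sec:complex}. His main theorem says that
the chain homotopy type of $\cF(D)$ depends only on the tangle. We reprove
it over $\Z$, with both gradings and the bimodule structure.

The construction starts from the algebra $\cA=\Z[X]/(X^2)$, whose unit and
trace form a split exact sequence
\begin{equation}\label{exact}
 0\lra\Z\stackrel{\iota}{\lra}\cA\stackrel{\epsilon}{\lra}\Z\lra0 .
\end{equation}
One side of every Reidemeister move is a polygon. Exactly one resolution of
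its corners contains a circle, and this circle contributes a factor $\cA$
to one term of the complex. In Section~\ref{sec:proof} we apply $\iota$ and
$\epsilon$ to that factor and replace three consecutive terms by
\begin{equation}\label{three}
 \ker\epsilon d\lra\ker\epsilon/\im\iota\lra\coker d\iota .
\end{equation}
(For a curl only one of the two maps is used.) This is done once, for an
arbitrary polygon, and the moves are read off from the result. A curl or a
bigon leaves a single term, which is the other side of the move. A triangle
leaves five terms, symmetric under the half-turn that exchanges the two
sides of the move.

Earlier proofs simplify the complex separately for each move. Khovanov
\cite{Kh02} first shows that composing tangles corresponds to tensoring
over $H^m$. He then finds direct sum decompositions for four moves, with
the help of auxiliary maps designed for each. Bar-Natan gave three proofs.
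The first \cite[Section 3.5]{BN02} treats cohomology groups of links by
means of acyclic subcomplexes and quotients. The second
\cite[Sections 4, 5]{BN05} works with cobordisms modulo local relations. It
verifies explicit homotopies for the first two moves, and deduces the third
from lemmas on cones and strong deformation retracts. The third
\cite[Sections 4, 9]{BN07}, the simplest proof of homotopy invariance known
to us, uses delooping and Gaussian elimination. For the four moves it takes
six eliminations, even if only one side of the triple point move is
reduced. In each of them one selects an invertible matrix entry $\phi$ and
corrects the rest of the differential by a term $-\gamma\phi^{-1}\delta$.

Here the six eliminations are replaced by the single step (\ref{three}).
Its result is a subquotient, so it involves no choice of a matrix entry and
its differential needs no correction. No homotopy or auxiliary map is
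constructed for any individual move, and the complex of the triangle is
found without using the tangency move. Nor do we need the tensor product
theorem, a category of cobordisms with relations, or planar algebras. The
only results quoted are Reidemeister's theorem and the fact, already needed
to define $\cF(D)$, that $\cA$ gives a two-dimensional TQFT.

The contractible summands that we discard are, up to isomorphism, the ones
discarded in the earlier proofs; the saving is in how they are removed. The
closest precedent is the treatment of odd Khovanov homology groups by
Ozsv\'ath, Rasmussen and Szab\'o \cite[Section 3]{ORS}, which follows
\cite{BN02}. For a bigon our subquotient is the one they reach in two
steps, and they obtain the five-term complex of a triangle by contracting
two edges of its cube. Reduction of the triple point move to a symmetric
complex is also familiar from Khovanov--Rozansky homology, see
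\cite[Section 4.3]{Kr}. Batson and Seed \cite[Section 3]{BS} point out that
the cancellations for the three moves follow a common pattern. What we add
is the statement for all polygons, Proposition~\ref{prop:polygon}, and its
one-step proof.

\section{Bimodules of flat tangles}\label{sec:flat}

\subsection{The algebra $\cA$ and saddle maps}

The algebra $\cA$ has a basis $\mo,X$, with $\deg\mo=-1$ and $\deg X=1$.
Its multiplication is denoted $\mu$, and its unit, trace and
comultiplication are
\[
 \iota(1)=\mo,\qquad \epsilon(\mo)=0,\quad\epsilon(X)=1,\qquad
 \Delta(\mo)=\mo\ot X+X\ot\mo,\quad\Delta(X)=X\ot X .
\]
They satisfy
\begin{equation}\label{unit}
 \mu(\Id\ot\iota)=\Id,\qquad(\Id\ot\epsilon)\Delta=\Id .
\end{equation}
We write $\{j\}$ for the shift that raises degrees by $j$.

For a collection $a$ of disjoint circles in the plane, let $\cF(a)$ be the
tensor product of copies of $\cA$ indexed by the circles. A \emph{saddle},
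that is, surgery along a band in the plane, either merges two circles or
splits one. The \emph{saddle map} $s$ is accordingly $\mu$ or $\Delta$ on
these circles, and the identity on the others. It has degree $1$. A
commutative Frobenius algebra defines a functor on oriented two-dimensional
cobordisms taken up to diffeomorphism rel boundary \cite{Ab}. In
particular, saddle maps along disjoint bands commute.

\subsection{Rings and bimodules}

A \emph{flat $(m,n)$-tangle} is a crossingless diagram in a horizontal
strip with $2m$ top and $2n$ bottom endpoints. Let $B^n$ be the set of flat
$(n,0)$-tangles without circles, up to isotopy, and let $W$ be the
reflection in a horizontal line. For a flat $(m,n)$-tangle $a$ put
\[
 \cF(a)=\bigoplus_{b\in B^m,\ b'\in B^n}\cF(W(b)\,a\,b')\{n\},
\]
where juxtaposition means stacking. When $a$ consists of $2n$ vertical
segments, this group is the ring $H^n$. The product in $H^n$, and the
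actions of $H^m$ and $H^n$ on $\cF(a)$, are all given by one rule. Stack
two closed diagrams. If their adjacent halves are $b$ and $W(b)$, join each
arc of $b$ to its reflection by a saddle; otherwise the product is zero.
These saddles take place away from $a$. Hence a saddle within $a$ induces a
bimodule homomorphism of degree $1$, again denoted $s$.

\section{Complexes of tangle diagrams}\label{sec:complex}

\subsection{The cube of resolutions}

A crossing has two resolutions. A path arriving on the lower strand turns
right in the $0$-resolution and left in the $1$-resolution. (The opposite
convention replaces every tangle by its mirror image and does not affect
the theorem.)

Let $D$ be a diagram of an $(m,n)$-tangle, with set of crossings $I$. For
$T\subset I$ let $D(T)$ be the flat tangle with the $1$-resolution at the
crossings in $T$ and the $0$-resolution elsewhere. Take an exterior algebra
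on generators $e_c$, $c\in I$, of cohomological degree $1$ and internal
degree $-1$. Let $e_T$ be the product, in some order, of the $e_c$ with
$c\in T$. Put
\begin{equation}\label{cube}
 \ocF(D)=\bigoplus_{T\subset I}\cF(D(T))\,e_T,\qquad
 d(u\,e_T)=\sum_{c\in I\setminus T}s_c(u)\,e_ce_T ,
\end{equation}
where $s_c$ is the saddle map at $c$. This is a complex of graded
$(H^m,H^n)$-bimodules.

If $D$ is oriented, let $x(D)$ and $y(D)$ count its negative and positive
crossings, that is, those where the resolution compatible with the
orientation is the $1$- and the $0$-resolution, respectively. Khovanov's
complex is
\begin{equation}\label{shift}
 \cF(D)=\ocF(D)[x(D)]\{2x(D)-y(D)\},
\end{equation}
where $[1]$ lowers cohomological degrees by one and changes the sign of the
differential.

\subsection{The invariance theorem}

\begin{theorem}[{Khovanov \cite[Theorem 2]{Kh02}}]\label{main}
Any two diagrams $D$ and $D'$ of the same oriented $(m,n)$-tangle give
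chain homotopy equivalent complexes $\cF(D)$ and $\cF(D')$ of graded
$(H^m,H^n)$-bimodules.
\end{theorem}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

By Reidemeister's theorem, two diagrams of a tangle are connected by plane
isotopies and by three kinds of moves, with their inverses: removal of a
curl, the tangency move and the triple point move. A plane isotopy matches
up all crossings, circles and saddles, so it induces an isomorphism of
complexes. We may therefore assume that $D'$ is obtained from $D$ by one
move, made inside a disc $U$.

\subsection{Restriction to a disc}

A \emph{filling} is a crossingless diagram $t$ in $U$ with the same
endpoints as $D\cap U$. Its arcs determine a pairing of these endpoints.
Let $[t]$ be the complex $\ocF$ of the diagram obtained from $D$ by putting
$t$ in place of $D\cap U$. We regard $[t]$ as an object of the abelian
category $\mathcal C$ of complexes of graded bimodules and chain maps. A
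saddle in $U$ commutes with those outside $U$, so it gives a chain map
$s:[t]\to[t']$ of internal degree $1$.

\begin{lemma}\label{lem:local}
{\rm(i)} If $t$ has no circles, then $[t]$ depends only on its pairing $p$,
and may be written $[p]$. A saddle map between two such fillings depends
only on the two pairings.

{\rm(ii)} If $t$ has pairing $p$ and one circle, then $[t]=[p]\ot\cA$. A
saddle that merges the circle with an arc satisfies $s(\Id\ot\iota)=\Id$.
A saddle that splits it off an arc satisfies $(\Id\ot\epsilon)s=\Id$.
\end{lemma}

\begin{proof}
Resolve the crossings outside $U$ and close up the diagram. Label each
circle not contained in $U$ by its part outside $U$. The set of labels
depends only on the pairing. The resulting identification of tensor factors
respects the saddles outside $U$, hence the differential and both actions.
A circle inside $U$ is untouched by these saddles and gives a separate
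factor $\cA$.

A saddle between fillings without circles joins the two arcs of the first
pairing that do not occur in the second. So the pairings determine which
circles it merges or splits. The identities in (ii) are (\ref{unit}).
\end{proof}

Let $J$ be the set of crossings in $U$, and $t_T$ the filling given by
$T\subset J$. Formula (\ref{cube}), with $J$ in place of $I$, makes
\[
 C=\bigoplus_{T\subset J}[t_T]\,e_T
\]
a complex over $\mathcal C$, graded by $|T|$. From now on $d$ is the
differential of $C$. Writing the generators $e_c$ with $c\in J$ to the left
of the others identifies $\ocF(D)$ with the total complex $\Tot C$.

Write $C\sim N$ if $C$ is isomorphic to the direct sum of $N$ and some
two-term complexes $Y\stackrel{\Id}{\lra}Y$. The total complex of such a
summand is a shifted cone of an identity map, and is contractible. Thus
$C\sim N$ gives a chain homotopy equivalence $\ocF(D)\simeq\Tot N$ of
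complexes of graded bimodules.

\subsection{The subquotient of a polygon}

\begin{lemma}\label{lem:sub}
Let $C$ be a complex over an abelian category and let
$Y\stackrel{\iota}{\lra}C^r\stackrel{\epsilon}{\lra}Y'$ be morphisms with
$\epsilon\iota=0$. Suppose that $d\iota$ has a left inverse $\alpha$ and
$\epsilon d$ has a right inverse $\beta$. Then $C\sim N$, where $N$ is the
subquotient
\[
 \cdots\lra C^{r-2}\lra\ker\epsilon d\lra\ker\epsilon/\im\iota
 \lra\coker d\iota\lra C^{r+2}\lra\cdots .
\]
\end{lemma}

\begin{proof}
In the diagram
\[
\begin{CD}
 @. Y @= Y\\
 @. @VV{\iota}V @VV{d\iota}V\\
 C^{r-1} @>{d}>> C^r @>{d}>> C^{r+1}\\
 @VV{\epsilon d}V @VV{\epsilon}V @.\\
 Y' @= Y' @.
\end{CD}
\]
the vertical arrows form a chain map $f$ from the top row to $C$ and a
chain map $g$ from $C$ to the bottom row. We have $gf=0$ and
$N=\ker g/\im f$. The chain map $(\beta,d\beta)$ is a right inverse of $g$,
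so $C$ is the direct sum of $\ker g$ and the bottom row. The chain map
$(\alpha d,\alpha)$ is a left inverse of $f$, so $\ker g$ is the direct sum
of $N$ and the top row.
\end{proof}

Call $D\cap U$ a \emph{polygon} if it consists of a simple closed curve
with $k\ge1$ corners, which are the crossings in $U$, and of two legs
running outward from each corner to $\partial U$. The \emph{closed}
resolution of a corner joins side to side and leg to leg. The other
resolution is \emph{open}. Let $p$ pair the two legs at each corner, and
put $P=[p]$. Closing all corners gives the pairing $p$ and one circle.
Opening any one corner merges this circle with an arc.

Call a corner \emph{splitting} if its closed resolution is the
$1$-resolution, and \emph{merging} otherwise. Thus a counterclockwise walk
around the polygon steps up at the splitting corners and down at the
merging ones. Let $S$ be the set of splitting corners. By
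Lemma~\ref{lem:local}, the summand of $C$ at $S$ is $(P\ot\cA)e_S$. Its
neighbours in the cube are $Pe_{S\setminus c}$ for $c\in S$, and $Pe_ce_S$
for $c\in J\setminus S$.

\begin{prop}\label{prop:polygon}
For a polygon, $C\sim N$, where $N$ is the following subquotient of $C$.
\begin{enumerate}
\item[\rm(a)] If there is a splitting corner, keep only $(P\ot\mo)e_S$ in
the summand at $S$, and keep only those
$\sum_{c\in S}u_c\,e_{S\setminus c}$, $u_c\in P$, for which
$\sum_{c\in S}u_c\,e_ce_{S\setminus c}=0$.
\item[\rm(b)] If there is a merging corner, divide by the elements
$(u\ot\mo)e_S$ and $\sum_{c\in J\setminus S}u\,e_ce_S$, for $u\in P$.
\end{enumerate}
All other summands of $C$ are unchanged.
\end{prop}

\begin{proof}
Let $r=|S|$. The unit and the trace on the circle give morphisms
\[
 P\{-1\}e_S\stackrel{\iota}{\lra}C^r\stackrel{\epsilon}{\lra}P\{1\}e_S,
\]
where $\epsilon$ is zero away from the summand at $S$. Within that summand
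$\ker\epsilon=\im\iota=(P\ot\mo)e_S$, by (\ref{exact}). By
Lemma~\ref{lem:local}(ii),
\[
 d\iota(u\,e_S)=\sum_{c\in J\setminus S}u\,e_ce_S,\qquad
 \epsilon d(u\,e_{S\setminus c})=u\,e_ce_{S\setminus c}\quad(c\in S),
\]
and $\epsilon d$ is zero on the other summands of $C^{r-1}$. So $d\iota$
has a left inverse if there is a merging corner, and $\epsilon d$ has a
right inverse if there is a splitting corner. Apply Lemma~\ref{lem:sub},
taking $Y=0$ if there is no merging corner and $Y'=0$ if there is no
splitting corner.
\end{proof}

It remains to write down $N$ for $k=1,2,3$. We denote the corners by $c_i$
and their generators by $e_i$.

\subsection{Curls}

A curl is a polygon with one corner, and $P=\ocF(D')$. The resolution
compatible with the orientation is the closed one.

If the corner is merging, then $N=(P\ot\cA)/(P\ot\mo)$, so
$\ocF(D)\simeq\ocF(D')\{1\}$. The crossing adds $1$ to $y$. If the corner
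is splitting, then $N=(P\ot\mo)e_1$, so
$\ocF(D)\simeq\ocF(D')[-1]\{-2\}$. The crossing adds $1$ to $x$. In both
cases (\ref{shift}) gives $\cF(D)\simeq\cF(D')$.

\subsection{Bigons and the tangency move}

Here $D\cap U$ is a bigon with one strand above the other. So one corner,
say $c_1$, is splitting, and $c_2$ is merging.
Proposition~\ref{prop:polygon} removes the summand at $S$ and both of its
neighbours. In the remaining summand both corners are open, and this
filling is $D'\cap U$. Hence $N=\ocF(D')e_2$ and
$\ocF(D)\simeq\ocF(D')[-1]\{-1\}$. The two crossings have opposite signs,
so they add $1$ to each of $x$ and $y$, and $\cF(D)\simeq\cF(D')$.

\subsection{Triangles and the triple point move}

Here $D\cap U$ is a triangle formed by three strands at different heights,
so it has one or two splitting corners. Up to rotation the two cases are
the moves $w\leftrightarrow w'$ and $w^{-1}\leftrightarrow w'^{-1}$, where
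$w=\sigma_1\sigma_2\sigma_1$ and $w'=\sigma_2\sigma_1\sigma_2$ are
unoriented braid diagrams. As usual, either one follows from the other and
tangency moves, for instance
$w'^{-1}\leftrightarrow w^{-1}ww'^{-1}\leftrightarrow
w^{-1}w'w'^{-1}\leftrightarrow w^{-1}$. So assume that $S=\{c_1,c_2\}$.

Space the six endpoints evenly on $\partial U$ and number them cyclically,
so that the legs of $c_i$ end at $2i-1$ and $2i$. Each strand joins
opposite points. As an unoriented diagram, $D'\cap U$ is the image of
$D\cap U$ under the half-turn of $U$, see Figure~\ref{fig:triple}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \sh/\rot in {0/0,5/180}{
 \begin{scope}[xshift=\sh cm]
  \foreach \n in {1,...,6} {\node at (60*\n:1.55) {$\n$};}
  \begin{scope}[rotate=\rot]
   \foreach \pa/\pb/\pc in {120/30/300,60/150/240,180/270/0}{
    \draw[white,line width=5pt]
      (\pa:1.3) .. controls (\pb:0.5) .. (\pc:1.3);
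    \draw[thick] (\pa:1.3) .. controls (\pb:0.5) .. (\pc:1.3);}
   \foreach \n in {1,2,3} {\node at (120*\n-30:0.97) {$c_{\n}$};}
  \end{scope}
  \draw[dashed] (0,0) circle (1.3);
 \end{scope}}
\end{tikzpicture}
\caption{The diagrams $D$ and $D'$ inside $U$}\label{fig:triple}
\end{figure}

Opening all corners gives a pairing $p'$, and closing $c_i$ alone gives a
pairing $q_i$:
\begin{gather*}
 p=(12)(34)(56),\qquad p'=(23)(45)(61),\\
 q_1=(12)(45)(36),\qquad q_2=(34)(61)(25),\qquad q_3=(56)(23)(14).
\end{gather*}
The terms of $C$ in degrees $0,1,2,3$ are
\[
 [q_3],\qquad Pe_1\oplus Pe_2\oplus[p']e_3,\qquad
 (P\ot\cA)e_1e_2\oplus[q_1]e_3e_1\oplus[q_2]e_3e_2,\qquad Pe_3e_1e_2 .
\]
Proposition~\ref{prop:polygon} removes $(P\ot\cA)e_1e_2$ and $Pe_3e_1e_2$,
and cuts $Pe_1\oplus Pe_2$ down to the diagonal $P(e_1+e_2)$. By
(\ref{cube}) and Lemma~\ref{lem:local}(i), $N$ is the complex
\[
 [q_3]\xrightarrow{\ \left(\begin{smallmatrix}s\\ s\end{smallmatrix}\right)\ }
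 [p](e_1+e_2)\oplus[p']e_3
 \xrightarrow{\ \left(\begin{smallmatrix}s&-s\\ s&-s\end{smallmatrix}\right)\ }
 [q_1]e_3e_1\oplus[q_2]e_3e_2 ,
\]
where each $s$ is the saddle map determined by its source and target.

The half-turn $i\mapsto i+3$ exchanges $p$ with $p'$ and fixes every $q_i$.
So the corresponding complex $N'$ for $D'$ is given by the same formula
with $p$ and $p'$ exchanged. Once its two middle summands are reordered,
$N'$ differs from $N$ only by the overall sign of the second matrix.
Therefore $N\cong N'$, and
\[
 \ocF(D)\simeq\Tot N\cong\Tot N'\simeq\ocF(D').
\]
Each pair of strands crosses with the same sign in $D$ and in $D'$, so $x$
and $y$ are unchanged and $\cF(D)\simeq\cF(D')$. This proves
Theorem~\ref{main}. \qed

\end{document}
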